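# The sharp Sobolev threshold for quasiconformal invariance of vanishing analytic capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a $K$-quasiconformal map of the plane with Beltrami coefficient $\mu$. If one directional derivative of $\mu$ lies in $L^{2K/(K+1)}_{loc}$, then $\gamma(E)=0\iff\gamma(\phi(E))=0$ for every compact set $E$. This fails for $\mu\in W^{1,p}$ whenever $p<2K/(K+1)$. The implication $\gamma(\phi(E))=0\Rightarrow\gamma(E)=0$ holds for every $K$ as soon as $\mu\in BV_{loc}$, and fails for $\mu\in W^{s,1}$, $s<1$.

## 1. Introduction

Throughout, $K>1$ and $\phi:\mathbb C\to\mathbb C$ is $K$-quasiconformal, so that $\bar\partial\phi=\mu\,\partial\phi$ with $|\mu|\le k=\frac{K-1}{K+1}$. We write $\gamma$ for analytic capacity, extended to Borel sets by taking the supremum over compact subsets. We ask when
$$\gamma(E)=0\iff\gamma(\phi(E))=0.\tag{1}$$
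By Stoilow factorization, (1) says that $E$ is removable for bounded solutions of $\bar\partial f=\mu\,\partial f$ exactly when it is removable for bounded analytic functions.

### Previous results

To my knowledge, the best known results are the following. Both concern compactly supported $\mu$.

* Clop, Faraco, Mateu, Orobitg and Zhong [CFMOZ] proved (1) for $\mu\in W^{1,p}$, $\frac{2K^2}{K^2+1}<p\le2$, and compact sets **of $\sigma$-finite length**. For $p>\frac{2K}{K+1}$ they proved that $\mathcal H^1(E)=0$ implies $\mathcal H^1(\phi(E))=0$, and left the converse open.
* Clop and Tolsa [CT] proved (1) for all compact sets when **$\mu\in W^{1,2}$**.

For the distortion theory without regularity assumptions on $\mu$, see [As, ACMOU, LSU, TU].

### New results

**Main Theorem.**

1. *Suppose that $\partial_e\mu\in L^p_{loc}$ for a single unit vector $e$ and some $p\ge\frac{2K}{K+1}$. Then (1) holds for every compact set $E$.*
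2. *Suppose that $\mu\in BV_{loc}$. Then $\gamma(\phi(E))=0\Rightarrow\gamma(E)=0$ for every compact set $E$.*
3. *Both statements are sharp for every $K>1$. If $1\le p<\frac{2K}{K+1}$, then $\gamma(E)=0\Rightarrow\gamma(\phi(E))=0$ fails for some compactly supported $\mu\in W^{1,p}$. If $0<s<1$, the implication in part 2 fails for some compactly supported $\mu\in W^{s,1}$.*

This decides each of the two implications in (1) for $W^{1,p}$ coefficients, for all $K>1$ and $p\ge1$. Part 1 contains both earlier theorems on (1). It removes the restriction on $E$ when $p<2$, reaches the optimal exponent including the endpoint, and needs no regularity transversal to $e$.

The proofs describe where $\phi$ fails to be bilipschitz. For a disc $B=B(z,r)$ put
$$a(B)=a(z,r)=\frac{\operatorname{diam}\phi(B)}{2r}.$$
Define the *singular set*
$$S=\Big\{z:\ \sup_{0<r\le1}|\log a(z,r)|=\infty\Big\}$$
and the exponent
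$$d(K,p)=\frac{2K(2-p)}{2+(K-1)(2-p)},\qquad 1\le p\le2 .$$
Note that $d(K,p)\le1$ if and only if $p\ge\frac{2K}{K+1}$.

**Theorem A.** *Let $1\le p\le2$ and $\partial_e\mu\in L^p_{loc}$ for some unit vector $e$. Then $\dim S\le2-p$. For every $t>0$ with $t\ge d(K,p)$ we have $\mathcal H^t(S)=\mathcal H^t(\phi(S))=0$, and both $\phi$ and $\phi^{-1}$ preserve $\mathcal H^t$-null sets and sets of $\sigma$-finite $\mathcal H^t$ measure.*

**Theorem B.** *If $\mu\in BV_{loc}$, then $\gamma(S)=0$.*

**Theorem C.** *Fix $K>1$.*

(i) *If $1\le p<2$ and $0<t<d(K,p)$, there are a $K$-quasiconformal $\phi$ with compactly supported $\mu\in W^{1,p}$ and a compact set $E$ with $\dim E<t<\dim\phi(E)$.*

(ii) *If $0<s<1$, there are a $K$-quasiconformal $\phi$ with compactly supported $\mu\in W^{s,1}$ and a compact set $E$ with $\dim\phi(E)<1<\dim E$.*

These results also answer three questions raised in [CFMOZ]. The converse implication for length holds. For $\mu\in W^{1,2}$, the null sets of $\mathcal H^t$ are preserved for all $t>0$. For $\mu\in W^{1,p}$ with $p<2$, dimension need not be preserved.

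Theorem A is proved by summing the oscillations of $\mu$ over scales. At $p=1$ this gives only $\dim S\le1$, which does not control $\gamma(S)$. For Theorem B we construct a stopped version of a directional derivative of $\phi$, represent it as a Cauchy transform, and apply a weak type inequality.

## 2. Tools

Constants in $\lesssim$ and $\approx$ depend only on $K$ unless stated otherwise. The disc $\lambda B$ is concentric with $B$ and has $\lambda$ times its radius. We write $\mathbb D=B(0,1)$, $z=x+iy$, and
$$P=\bar\partial-\mu\,\partial,\qquad \mathcal Cf(w)=\frac1\pi\int\frac{f(\xi)}{w-\xi}\,dA(\xi).$$

We use the basic theory of quasiconformal maps freely [AIM]. The function $a(z,r)$ is positive and continuous. Quasisymmetry and the area formula give the following.

* **(Q1)** If $|w-z|=r$, then $|\phi(w)-\phi(z)|\approx r\,a(z,r)$. In particular, $\phi(B(z,r))$ contains a disc centered at $\phi(z)$ of radius $\approx r\,a(z,r)$.
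* **(Q2)** If $|z-z'|\le Rr$ and $r/R\le r'\le Rr$, then $a(z,r)\approx a(z',r')$, with constants depending also on $R$.
* **(Q3)** $\|\partial\phi\|_{L^2(B(z,r))}\lesssim r\,a(z,r)$.

Call a compactly supported positive measure $\sigma$ *admissible* if $\sigma(B(z,r))\le r$ for all discs and all truncated Cauchy operators have norm at most $1$ on $L^2(\sigma)$. Restrictions of admissible measures are admissible. We use these published theorems.

* **(F1)** (Tolsa [T2]; see also [T4].) For compact $E$, $\gamma(E)$ is comparable to the supremum of $\sigma(E)$ over admissible $\sigma$ supported on $E$. Consequently $\sigma(X)\lesssim\gamma(X)$ for every admissible $\sigma$ and Borel set $X$, and countable unions of Borel sets of zero capacity have zero capacity.
* **(F2)** (Tolsa [T3].) If $\psi:\mathbb C\to\mathbb C$ is bilipschitz, then $\gamma(\psi(E))$ and $\gamma(E)$ are comparable, with constants depending only on the bilipschitz constant.
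* **(F3)** (Tukia–Väisälä [TV].) If a $K$-quasiconformal map of $\mathbb C$ is $L$-bilipschitz on a closed set $X$, then its restriction to $X$ extends to a $C(K,L)$-bilipschitz map of $\mathbb C$.
* **(F4)** (Nazarov–Treil–Volberg [NTV]; see also [T4].) If $\sigma$ is admissible and $f\in L^1(dA)$, then $\sigma\{\mathcal C_*f>\lambda\}\lesssim\|f\|_1/\lambda$. Here $\mathcal C_*$ is the maximal truncated Cauchy transform.
* **(F5)** (Lacey–Sawyer–Uriarte-Tuero [LSU]; the case $t'=1$ is in [ACMOU].) If $0<t<2$ and $\mathcal H^t(X)=0$, then $\mathcal H^{t'}(\phi(X))=0$, where $t'=\frac{2Kt}{2+(K-1)t}$. This passes from compact to Borel sets, since a Borel set of positive $\mathcal H^{t'}$ measure contains a compact set of positive measure.
* **(F6)** (Alberti [Al].) If $u\in BV_{loc}(\mathbb R^2;\mathbb R^2)$ and $D^su$ is the singular part of $Du$, then $dD^su/d|D^su|$ has rank one $|D^su|$-almost everywhere.

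As in [CT], the link to analytic capacity is Tolsa's work on bilipschitz maps.

**Lemma 1.** *The set $\mathbb C\setminus S$ is a countable union of compact sets on each of which $\phi$ is bilipschitz. If $\gamma(S)=0$, then $\gamma(\phi(E))=0\Rightarrow\gamma(E)=0$ for all compact $E$. If $\gamma(\phi(S))=0$, the reverse implication holds.*

*Proof.* Let
$$X_n=\{z:\ |z|\le n,\ 1/n\le a(z,r)\le n\text{ for all }0<r\le1\}.$$
These sets are compact and their union is $\mathbb C\setminus S$. By (Q1) and (Q2), $\phi$ is bilipschitz on $X_n$. By (F3) and (F2), $\gamma(E\cap X_n)=0$ if and only if $\gamma(\phi(E\cap X_n))=0$. Now apply (F1). ∎

The next lemma is a form of Tolsa's capacitary weak type inequality [T1]. Let $\mathcal M$ be the centered Hardy–Littlewood maximal operator.

**Lemma 2.** *If $g\in W^{1,2}(\mathbb C)$ has compact support and $\mathcal Mg\ge\lambda>0$ on a compact set $Y$, then $\gamma(Y)\lesssim\|\bar\partial g\|_1/\lambda$.*

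*Proof.* Put $f=\bar\partial g$, so that $g=\mathcal Cf$ almost everywhere. Let $M_1f(w)=\sup_r r^{-1}\int_{B(w,r)}|f|$.

Given $B=B(w,r)$, write $f=f_1+f_2$ with $f_1=f\mathbf 1_{2B}$. By Fubini's theorem, the mean of $|\mathcal Cf_1|$ over $B$ is $\lesssim M_1f(w)$. For $w'\in B$,
$$|\mathcal Cf_2(w')-\mathcal Cf_2(w)|\lesssim r\int_{|\xi-w|\ge2r}\frac{|f(\xi)|}{|\xi-w|^2}\,dA(\xi)\lesssim M_1f(w).$$
Hence $\mathcal Mg\lesssim\mathcal C_*f+M_1f$.

For admissible $\sigma$, the Vitali covering lemma gives $\sigma\{M_1f>\lambda\}\lesssim\|f\|_1/\lambda$. Together with (F4), this gives $\sigma(Y)\lesssim\|f\|_1/\lambda$. Conclude by (F1). ∎

## 3. Local models for $\partial_x\phi$

We compare $\mu$ with coefficients that depend only on $y$. Such laminates are a familiar device in elliptic regularity [CKV]. Put
$$\beta(B)=\min_c\Big(\frac1{|B|}\int_B|\mu(z)-c(y)|^2\,dA\Big)^{1/2},$$
where $c$ ranges over measurable functions on $\mathbb R$ with $|c|\le k$. The minimum is attained by averaging $\mu$ over the horizontal chords of $B$.

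For any such $c$, the map
$$L(x+iy)=x+i\int_0^y\frac{1-c(u)}{1+c(u)}\,du+\text{const}\tag{2}$$
satisfies $\partial L=1/(1+c)$ and $\bar\partial L=c/(1+c)$. The integrand has real part at least $1/K$ and modulus at most $K$. Thus $L$ is an $A$-bilipschitz homeomorphism of $\mathbb C$, where $A=A(K)\ge1$, and its Beltrami coefficient is $c$. Set
$$\Lambda=10A^2,\qquad b(B)=\beta(\Lambda B).$$

**Lemma 3.** *To each disc $B$ one can assign a Lipschitz function $F_B:B\to\mathbb C$ such that:*

(a) *$|F_B|\approx a(B)$ on $B$.*

(b) *$\|PF_B\|_{L^2(B)}\lesssim a(B)\,b(B)$.*

(c) *If the radii of $B$ and $\tilde B$ have ratio in $[1/R,R]$, then on $B\cap\tilde B$*
$$|F_B-F_{\tilde B}|\le C(K,R)\,a(B)\,\big(b(B)+b(\tilde B)\big).$$

*Proof.* Let $B=B(z_0,r)$, $a=a(B)$ and $b=b(B)$. We choose a small $b_0=b_0(K)>0$ below. If $b\ge b_0$, set $F_B\equiv a$. Then (a) and (b) are trivial. So suppose $b<b_0$.

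*Construction.* Let $c$ attain $\beta(\Lambda B)$, and let $L$ be as in (2) with $L(z_0)=0$. Put $D=B(0,10Ar)$, so that $L^{-1}(D)\subset\Lambda B$. The map $\phi\circ L^{-1}$ is $K^2$-quasiconformal. Let $\kappa$ be its Beltrami coefficient multiplied by $\mathbf 1_D$. The composition formula gives $|\kappa\circ L|\le|\mu-c|/(1-k^2)$, and so $\|\kappa\|_2\lesssim rb$.

Let $\rho=\mathrm{id}+\mathcal C\omega$ be the principal solution with coefficient $\kappa$. Here $\omega=(I-\kappa\mathcal B)^{-1}\kappa$ vanishes outside $D$, and $\mathcal B$ is the Beurling transform. The Neumann series converges in $L^2$, and in $L^q$ for some $q=q(K)>2$. Therefore $\|\omega\|_2\lesssim rb$ and $\|\omega\|_q\lesssim(rb)^{2/q}$. The inequalities of Young and Hölder give
$$\|\rho-\mathrm{id}\|_{L^2(D)}\lesssim r^2b,\qquad \|\rho-\mathrm{id}\|_{L^\infty(\mathbb C)}\lesssim r\,b^{2/q}.\tag{3}$$
Choose $b_0$ so that the last norm is at most $r/(2A)$.

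We have $\phi=h\circ\rho\circ L$, where $h$ is conformal on $\rho(D)\supset B(0,9Ar)$. Both $L(2B)$ and $\rho(L(2B))$ lie in $D'=B(0,3Ar)$. By Koebe's distortion theorem, on $D'$ we have
$$|h'|\approx|h'(0)|,\qquad |h''|\lesssim|h'(0)|/r,\qquad |h(u)-h(v)|\approx|h'(0)|\,|u-v|.$$
Since $r/A\le\operatorname{diam}\rho(L(B))\le6Ar$, it follows that $|h'(0)|\approx a$. By (3),
$$\|\phi-h\circ L\|_{L^2(2B)}\lesssim a\,r^2b.\tag{4}$$

Define $F_B=h'\circ L$. Then (a) holds. Part (b) follows from
$$PF_B=(h''\circ L)\,\frac{c-\mu}{1+c}.$$

*Proof of (c).* Constants may now depend on $R$. Fix $w\in B\cap\tilde B$, and mark the objects associated with $\tilde B$ by tildes. By (Q2), $a\approx\tilde a$. If $\max(b,\tilde b)\ge b_0$, then (c) follows from (a).

Otherwise let $s=\min(r,\tilde r)$ and $U=B(w,s)\subset2B\cap2\tilde B$. Put
$$\ell=L-L(w),\qquad H=h(L(w)+\cdot\,),$$
and define $\tilde\ell,\tilde H$ in the same way. The functions $H,\tilde H$ are holomorphic with derivatives $\lesssim a$ on $B(0,As)$. This disc contains $\ell(U)$ and $\tilde\ell(U)$.

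The square with center $w$ and side $2s$ lies in $\Lambda B\cap\Lambda\tilde B$. Using (2) and Cauchy–Schwarz on that square, we get
$$\sup_U|\ell-\tilde\ell|\lesssim\int_{|y-\operatorname{Im}w|<s}|c-\tilde c|\,dy\lesssim s\,(b+\tilde b).$$
Now write
$$(H-\tilde H)\circ\ell=(h\circ L-\phi)+(\phi-\tilde h\circ\tilde L)+(\tilde H\circ\tilde\ell-\tilde H\circ\ell).$$
By (4) and the previous estimate, this function has $L^2(U)$ norm $\lesssim as^2(b+\tilde b)$. Since $\ell$ is $A$-bilipschitz and $\ell(U)\supset B(0,s/A)$, Cauchy's estimate gives
$$|F_B(w)-F_{\tilde B}(w)|=|(H-\tilde H)'(0)|\lesssim s^{-2}\|H-\tilde H\|_{L^2(B(0,s/A))}\lesssim a\,(b+\tilde b).\qquad∎$$

**Lemma 4.** *Let $B$ be a disc of radius $r$.*

(i) *If $\partial_x\mu\in L^p_{loc}$ with $1\le p\le2$, then $\beta(B)^2\lesssim r^{p-2}\int_{2B}|\partial_x\mu|^p$.*

(ii) *If $\mu\in BV_{loc}$, then $r^2\beta(B)^2\lesssim|\partial_x\mu|(2B)\;|D\mu|(2B)$.*

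*Proof.* Let $Q=I\times J\subset2B$ be the closed square circumscribed about $B$. By mollification, it suffices to prove the estimates for smooth $\mu$, with $Q$ in place of $2B$. Let $c(y)$ be the mean of $\mu(\cdot,y)$ over $I$, and let $v=\mu-c$. Then
$$|v(x,y)|\le V(y):=\int_I|\partial_x\mu(u,y)|\,du .$$
Hölder's inequality gives $\int_Q|v|^p\le(2r)^p\int_Q|\partial_x\mu|^p$. Since $|v|\le2$, this proves (i).

For (ii) we use Gagliardo's argument. We also have
$$|v(x,y)|\le W(x):=\int_J\Big(\frac{|v(x,u)|}{2r}+|\partial_yv(x,u)|\Big)\,du,$$
and $\int_IW\le\int_Q(|\partial_x\mu|+2|\partial_y\mu|)$. Now use $\int_Q|v|^2\le\int_JV\cdot\int_IW$. ∎

## 4. Proof of Theorem A

A rotation of the source rotates $\mu$ and multiplies it by a unimodular constant. So we may assume $\partial_e=\partial_x$. The case $p=2$ follows from the cases $p<2$ by letting $p\uparrow2$. Assume therefore that $p<2$.

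Fix $z$, and put $B_j=B(z,2^{-j})$ and $f_j=|F_{B_j}(z)|$. By Lemma 3, $f_j\approx f_{j+1}\approx a(B_j)$ and $|\log(f_{j+1}/f_j)|\lesssim b(B_j)+b(B_{j+1})$. Summing gives an estimate in the spirit of the Teichmüller–Wittich–Belinskii theorem:
$$\Big|\log\frac{a(z,2^{-n})}{a(z,1)}\Big|\lesssim1+\sum_{j=0}^nb(B_j).\tag{5}$$

For $0<s<2$, let
$$N_s=\Big\{z:\ \limsup_{r\to0}\,r^{-s}\int_{B(z,r)}|\partial_x\mu|^p>0\Big\}.$$
This is a Borel set. Since $|\partial_x\mu|^p$ is locally integrable, $\mathcal H^s(N_s)=0$ by [EG, §2.4.3].

If $2-p<s<2$ and $z\notin N_s$, Lemma 4(i) shows that $b(B_j)$ decays geometrically. By (5), $z\notin S$. Hence $\dim S\le2-p$.

If $z\notin N_{2-p}$, Lemma 4(i) gives $b(B_j)\to0$. By (5) and (Q2), $|\log a(z,r)|=o(\log(1/r))$ as $r\to0$. Thus, for each $0<\varepsilon<1$, the complement of $N_{2-p}$ is covered by the sets
$$\{z:\ a(z,r)\le nr^{-\varepsilon}\text{ for all }0<r\le1\},\qquad n\in\mathbb N.$$
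By (Q1), $\phi$ is locally $(1-\varepsilon)$-Hölder on each of these sets. Letting $\varepsilon\to0$, we obtain
$$\dim\phi(S\setminus N_{2-p})\le\dim S\le2-p.$$

Let $d=d(K,p)$. By (F5), $\mathcal H^d(\phi(N_{2-p}))=0$. Since $K>1$, we have $d>2-p$. Therefore $\mathcal H^d(S)=\mathcal H^d(\phi(S))=0$, and the same holds for all $t\ge d$. The preservation statements follow from the bilipschitz decomposition in Lemma 1. ∎

## 5. Proof of Theorem B

The main step is a local estimate whose constant is independent of the disc and the direction.

**Proposition 5.** *Let $\mu\in BV_{loc}$. For every disc $B$ and every unit vector $e$,*
$$\gamma(S\cap B)\lesssim\big(|\partial_e\mu|(8\Lambda B)\;|D\mu|(8\Lambda B)\big)^{1/2}.$$

*Proof.* Both sides scale like length. Applying similarities in the source and target, we may assume that $B=\mathbb D$, $\partial_e=\partial_x$ and $a(\mathbb D)=1$. Denote the right-hand side by $\Delta$. Let $E\subset S\cap\mathbb D$ be compact and nonempty. We must show that $\gamma(E)\lesssim\Delta$.

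**Step 1: stopping discs.** Let $M=M(K)$ be a large constant, to be fixed in Step 3. By (Q2), we may assume that $1/M<a(z,1)<M$ on $\mathbb D$. For $z\in E$, continuity gives a largest $s(z)\in(0,1)$ with $a(z,s(z))\in\{1/M,M\}$.

By compactness and the finite Vitali lemma, there are $z_1,\dots,z_m\in E$, with $s_i=s(z_i)$, such that the discs $B(z_i,s_i)$ are disjoint and the discs $B(z_i,3s_i)$ cover $E$. We have
$$a(z_i,s_i)\in\{1/M,M\},\qquad 1/M\le a(z_i,r)\le M\quad(s_i\le r\le1).\tag{6}$$

**Step 2: a Whitney covering.** The function
$$\delta(z)=\min_{i\le m}\big(s_i+|z-z_i|\big)$$
is $1$-Lipschitz and has a positive lower bound. It satisfies $\delta(z_i)=s_i$, $\delta\le6$ on $4\mathbb D$, and $\delta\ge2$ outside $3\mathbb D$.

Extend $z_1,\dots,z_m$ to a maximal family $z_1,\dots,z_N\in4\mathbb D$ for which the discs $\frac1{10}B_j$ are disjoint, where
$$B_j=B(z_j,r_j),\qquad r_j=\frac{\delta(z_j)}{10\Lambda}.$$
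The family is finite because $\delta$ is bounded below. By maximality and the Lipschitz property of $\delta$, the discs $\frac12B_j$ cover $4\mathbb D$.

On $2\Lambda B_j$ we have $\frac45\delta(z_j)\le\delta\le\frac65\delta(z_j)$. Thus intersecting discs $2\Lambda B_j$ have comparable radii. By comparing areas, each of them meets at most $C(K)$ others. They all lie in $6\mathbb D$. Finally, the first $m$ discs $B_1,\dots,B_m$ are pairwise disjoint.

Choose $\eta_j\in C_c^\infty(B_j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $\frac12B_j$, and $|\nabla\eta_j|\lesssim1/r_j$. Put
$$\chi_j=\eta_j\prod_{l<j}(1-\eta_l).$$
Then $\sum_j\chi_j=1$ on $4\mathbb D$ and $|\nabla\chi_j|\lesssim1/r_j$. Moreover, $\chi_i=1$ on $\frac12B_i$ for $i\le m$.

**Step 3: the stopped derivative.** Fix $\zeta\in C_c^\infty(4\mathbb D)$ with $\zeta=1$ on $3\mathbb D$. Define
$$F_j=F_{B_j},\qquad F_*=F_{4\mathbb D},\qquad F=\sum_j\chi_jF_j,\qquad G=\zeta\,(F-F_*).$$
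The function $G$ is Lipschitz and has compact support.

For $i\le m$ we have $G=F_i-F_*$ on $\frac12B_i$. By Lemma 3(a) and (Q2), $|F_*|\approx1$ and $|F_i|\approx a(z_i,s_i)$, with constants independent of $M$. In view of (6), we can fix $M=M(K)$ so large that
$$|G|\gtrsim1\quad\text{on }\tfrac12B_i,\qquad i\le m.\tag{7}$$
From now on, constants may depend on $M$.

For $j\le N$, let $i\le m$ attain the minimum defining $\delta(z_j)$. Then $|z_j-z_i|\le\delta(z_j)$ and $s_i\le\delta(z_j)\le6$. By (Q2) and (6),
$$a(B_j)\approx a(z_i,\delta(z_j))\approx1.\tag{8}$$

**Step 4: estimate of $PG$.** We claim that
$$\int|PG|\,|\partial\phi|\,dA\lesssim\Delta.\tag{9}$$
Write $b_j=b(B_j)$ and $b_*=b(4\mathbb D)$. Lemma 4(ii), Cauchy–Schwarz and the bounded overlap of the discs $2\Lambda B_j$ give
$$b_*+\sum_jr_jb_j\lesssim\Delta.\tag{10}$$
We estimate the three terms of
$$PG=\zeta\,PF-\zeta\,PF_*+(F-F_*)\,P\zeta .$$

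Write $j\sim l$ if $B_j\cap B_l\ne\emptyset$. Since $\sum_jP\chi_j=0$ on $4\mathbb D$, on $B_l\cap4\mathbb D$ we have
$$PF=\sum_{j\sim l}\chi_j\,PF_j+\sum_{j\sim l}(F_j-F_l)\,P\chi_j .$$
By Lemma 3(b), (c) and (8), $\|PF\|_{L^2(B_l\cap4\mathbb D)}\lesssim\sum_{j\sim l}b_j$. By (Q3) and (8), $\|\partial\phi\|_{L^2(B_l)}\lesssim r_l$. Hence
$$\int_{4\mathbb D}|PF|\,|\partial\phi|\lesssim\sum_lr_l\sum_{j\sim l}b_j\lesssim\sum_jr_jb_j.$$

In the same way, Lemma 3(b) and (Q3) give $\int_{4\mathbb D}|PF_*|\,|\partial\phi|\lesssim b_*$.

If $B_j$ meets $4\mathbb D\setminus3\mathbb D$, then $r_j\approx1$. So, wherever $\nabla\zeta\neq0$, Lemma 3(c) gives
$$|F-F_*|\le\sum_j\chi_j|F_j-F_*|\lesssim b_*+\sum_jr_jb_j.$$
Also $\int_{4\mathbb D}|\partial\phi|\lesssim1$. Together with (10), these estimates prove (9).

**Step 5: passage to the image.** Let $g=G\circ\phi^{-1}$. This function is in $W^{1,2}$ and has compact support. The chain rule gives
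$$PG=(\bar\partial g\circ\phi)\,\overline{\partial\phi}\,(1-|\mu|^2).$$
The Jacobian of $\phi$ is $|\partial\phi|^2(1-|\mu|^2)$. Changing variables and using (9), we get
$$\|\bar\partial g\|_1=\int|PG|\,|\partial\phi|\,dA\lesssim\Delta.\tag{11}$$

For distinct $i,l\le m$ we have $s_i\le|z_i-z_l|\le2$. By (6), (Q1) and (Q2), $\phi$ is $C(K)$-bilipschitz on $\{z_1,\dots,z_m\}$. By (F3), there is a $C(K)$-bilipschitz map $\psi$ of $\mathbb C$ with $\psi(z_i)=\phi(z_i)$ for $i\le m$. Therefore
$$\psi(E)\subset\bigcup_{i\le m}B(\phi(z_i),Cs_i).$$
By (7), (8) and (Q1), $|g|\gtrsim1$ on a disc centered at $\phi(z_i)$ of radius $\approx s_i$. It follows that $\mathcal Mg\gtrsim1$ on $\psi(E)$. Now (F2), Lemma 2 and (11) give
$$\gamma(E)\lesssim\gamma(\psi(E))\lesssim\|\bar\partial g\|_1\lesssim\Delta.\qquad∎$$

*Proof of Theorem B.* The map $\phi$ is differentiable with nonzero Jacobian almost everywhere, so $S$ has zero area. Suppose that $\gamma(S)>0$. By (F1), a compact subset of $S$ supports a nonzero admissible measure $\sigma$.

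Regard $\mu$ as $\mathbb R^2$-valued, and take the Lebesgue decomposition
$$D\mu=\Theta\,\sigma+\nu,\qquad \nu\perp\sigma,$$
where $\Theta\in L^1(\sigma)$ is matrix-valued. The measure $\Theta\sigma$ is the restriction of $D\mu$ to a Borel set of zero area, so it is a restriction of $D^s\mu$. By (F6), $\Theta$ has rank at most one $\sigma$-almost everywhere.

Put $\lambda=8\Lambda$. For $\sigma$-almost every $z$, the following two facts also hold.

* By the Besicovitch differentiation theorem, as $r\to0$,
$$|\nu|(B(z,r))+\int_{B(z,r)}|\Theta-\Theta(z)|\,d\sigma=o\big(\sigma(B(z,r))\big).$$
* There are radii $r_n\to0$ with $0<\sigma(B(z,\lambda r_n))\le\lambda^3\sigma(B(z,r_n))$. Indeed, at a point of $\operatorname{supp}\sigma$ where this fails, we have $\sigma(B(z,r))=O(r^3)$. In the plane such points form a $\sigma$-null set, by a covering argument.

Fix a point $z$ with all these properties, and choose a unit vector $e$ with $\Theta(z)e=0$. Writing $D_n=B(z,r_n)$, we obtain
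$$|\partial_e\mu|(\lambda D_n)=o(\sigma(D_n)),\qquad |D\mu|(\lambda D_n)=O(\sigma(D_n)).$$
By (F1) and Proposition 5,
$$0<\sigma(D_n)=\sigma(S\cap D_n)\lesssim\gamma(S\cap D_n)=o(\sigma(D_n)).$$
This is a contradiction. ∎

## 6. Proof of Theorem C

We use a smooth version of Astala's Cantor construction [As]. Fix $\tau\in\{1/K,K\}$ and $\alpha>0$. For small $\varepsilon>0$, put $T=\alpha\log(1/\varepsilon)$.

Choose a smooth function $\theta$ on $\mathbb R$ with values between $1$ and $\tau$, equal to $1$ outside $(0,T)$ and to $\tau$ on $[1,T-1]$. Let $T'=\int_0^T\theta=\tau T+O(1)$, and define
$$R(e^{-u+iv})=\exp\Big(-\int_0^u\theta+iv\Big),\qquad R(0)=0.$$
The map $R$ is $K$-quasiconformal. It is the identity outside $\mathbb D$ and equals $e^{T-T'}z$ for $|z|\le e^{-T}$. Its Beltrami coefficient is $\frac z{\bar z}\frac{\theta(u)-1}{\theta(u)+1}$, which is smooth and vanishes outside $\{e^{-T}<|z|<1\}$.

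Choose $N\approx\varepsilon^{-2}$ disjoint closed discs $\overline B(w_i,\varepsilon)\subset\mathbb D$. Put
$$\lambda=\varepsilon e^{-T},\quad \lambda'=\varepsilon e^{-T'},\quad f_i(z)=w_i+\lambda z,\quad g_i(z)=w_i+\lambda'z.$$
Let $E$ and $E'$ be the attractors of $(f_i)$ and $(g_i)$. Both systems are strongly separated. So, as $\varepsilon\to0$,
$$\dim E=\frac{\log N}{\log(1/\lambda)}\to\frac2{1+\alpha},\qquad \dim E'=\frac{\log N}{\log(1/\lambda')}\to\frac2{1+\tau\alpha}.\tag{12}$$

Let $\phi_1(z)=w_i+\varepsilon R((z-w_i)/\varepsilon)$ on $B(w_i,\varepsilon)$, and $\phi_1(z)=z$ elsewhere. Its coefficient $\mu_1$ belongs to $C_c^\infty(\mathbb D)$, and $\phi_1\circ f_i=g_i$ on $\overline{\mathbb D}$. Inductively, let $\phi_{n+1}=g_i\circ\phi_n\circ f_i^{-1}$ on $f_i(\mathbb D)$, and $\phi_{n+1}=\phi_1$ elsewhere.

These maps are $K$-quasiconformal, equal the identity outside $\mathbb D$, and satisfy $|\phi_{n+1}-\phi_n|\le2(\lambda')^n$. Their limit $\phi$ is therefore $K$-quasiconformal. It satisfies $\phi\circ f_i=g_i\circ\phi$ on $\overline{\mathbb D}$, so $\phi(E)=E'$.

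Outside the null set $E$, the sequence $\phi_n$ is locally eventually constant. Hence, almost everywhere,
$$\mu=\sum_{n\ge0}\mu^{(n)},\qquad \mu^{(n)}=\sum_{i_1,\dots,i_n}\mu_1\circ(f_{i_1}\circ\dots\circ f_{i_n})^{-1}.$$
The summands of $\mu^{(n)}$ have disjoint supports. Scaling gives
$$\|\nabla\mu^{(n)}\|_p^p=(N\lambda^{2-p})^n\|\nabla\mu_1\|_p^p,\qquad [\mu^{(n)}]_{s}\le(N\lambda^{2-s})^n[\mu_1]_{s},$$
where $[u]_s=\iint|u(z)-u(w)|\,|z-w|^{-2-s}\,dA(z)\,dA(w)$ is the $W^{s,1}$ seminorm. Thus $\mu\in W^{1,p}$ if $\dim E<2-p$, and $\mu\in W^{s,1}$ if $\dim E<2-s$.

(i) Take $\tau=1/K$. The condition $\frac2{1+\alpha}<2-p$ means $\alpha>\frac p{2-p}$. As $\alpha$ ranges over these values, $\frac2{1+\alpha/K}$ ranges over $(0,d(K,p))$. Choose $\alpha$ so that this number is slightly larger than $t$. Then
$$\frac2{1+\alpha}<t<\frac2{1+\alpha/K}.$$
Now take $\varepsilon$ small in (12).

(ii) Take $\tau=K$, and choose $\alpha<1$ so close to $1$ that
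$$\frac2{1+K\alpha}<1<\frac2{1+\alpha}<2-s.$$
Again take $\varepsilon$ small in (12). ∎

## 7. Proof of the Main Theorem

Sets of zero length have zero analytic capacity, and compact sets of dimension greater than $1$ have positive analytic capacity [T4].

For part 1, we may assume $p=\frac{2K}{K+1}$, so that $d(K,p)=1$. Theorem A gives $\mathcal H^1(S)=\mathcal H^1(\phi(S))=0$. Hence $\gamma(S)=\gamma(\phi(S))=0$, and Lemma 1 gives (1).

Part 2 follows from Theorem B and Lemma 1.

Part 3 follows from Theorem C(i) with $t=1$ and from Theorem C(ii). ∎
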